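# A short proof of the discrete-to-continuum limits for finite-difference Bayesian posteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsevich (arXiv:2607.27408) proved that Bayesian posteriors built from a finite-difference Gaussian prior and a convex likelihood on the circle converge to a continuum posterior. He also proved a Gaussian fluctuation theorem when the grid size $N$ and the information parameter $\tau$ grow together, subject to $N^2/\tau\to0$ and $(\log\tau)/N\to0$, and showed that the two limits are compatible. We give short, self-contained proofs of all three results. The priors are written as random series with common coefficients, and the limits then follow from bounded convergence. No tightness estimate, high-dimensional Laplace theorem or large deviation principle is used. The proof also removes all growth conditions relating $N$ and $\tau$, along with several other hypotheses.

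## 1. Setting and results

Let $\mathbb T=\mathbb R/\mathbb Z$. All function spaces are real spaces on $\mathbb T$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and $\Rightarrow$ for weak convergence of probability measures on $L^2$.

Let $V_N\subset L^2$ be the space of functions constant on each interval $[i/N,(i+1)/N)$. We identify $V_N$ with $\mathbb R^N$ through $f_i=f(i/N)$. This identification is the reconstruction map $\mathcal I_N$ of [1]. Put $[t]_N=\lfloor Nt\rfloor/N$.

The problem is specified by a bounded linear operator $K:L^2\to C$, a data profile $g\in C$, an aperture $w\in L^1(\mathbb R)$ with $\int w=1$, and a function $\Phi(p,v,t)$. For some $h_0>0$ let

$$
D=\{(p,v,t)\in\mathbb R\times\mathbb R\times\mathbb T:\ |v-g(t)|\le h_0\}.
$$

We use two hypotheses.

- **(A)** $\Phi$ is continuous and bounded below on $D$.
- **(B)** $\partial_p\Phi$ and $\partial_p^2\Phi$ exist and are continuous on $D$, and $\partial_p^2\Phi\ge0$ there.

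All these conditions follow from the standing Assumptions 2.1 and 2.2 of [1].

**Likelihoods.** Define the local averages

$$
S_Nv(t)=\int_{\mathbb R}w(s)\,v([t]_N+s/N)\,ds,\qquad K_N=S_NK,\qquad g_N=S_Ng .
$$

We will see in (2) that $g_N\to g$ uniformly. Throughout, $N$ is large enough that $\|g_N-g\|_\infty\le h_0$, so that $(p,g_N(t),[t]_N)\in D$ for all $p$ and $t$. For $f\in L^2$ put

$$
\Psi_N(f)=\int_{\mathbb T}\Phi\big(K_Nf(t),g_N(t),[t]_N\big)\,dt,\qquad
\Psi(f)=\int_{\mathbb T}\Phi\big(Kf(t),g(t),t\big)\,dt .
$$

The first integrand is a step function, so $\Psi_N$ is the average over the $N$ measurements used in [1].

**Priors and posteriors.** Fix $\rho>0$ and let $L=1-\partial_t^2$, with domain $H^2$. For $f\in V_N$ and $f\in H^1$ respectively, put

$$
\mathcal E_N(f)=\frac\rho N\sum_{i=0}^{N-1}\big[f_i^2+N^2(f_{i+1}-f_i)^2\big],\qquad
\mathcal E(f)=\rho\int_{\mathbb T}\big(f^2+f'^2\big)\,dt .
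$$

For $\tau>0$, the discrete prior $\nu_{N,\tau}$ has Lebesgue density proportional to $e^{-\tau\mathcal E_N/2}$ on $V_N$. The continuum prior is $\nu_\tau=\mathcal N(0,(\tau\rho L)^{-1})$; it is constructed in Section 3. The regularization strength of [1] is $\kappa=\rho\tau$, so every pair $\tau,\kappa>0$ is covered. The posteriors are

$$
d\mu_{N,\tau}=Z_{N,\tau}^{-1}\,e^{-\tau\Psi_N}\,d\nu_{N,\tau},\qquad
d\mu_\tau=Z_\tau^{-1}\,e^{-\tau\Psi}\,d\nu_\tau ,
\tag{1}
$$

where $Z_{N,\tau}$ and $Z_\tau$ are the normalizing constants.

**Theorem 1 (continuum limit).** *Assume (A) and fix $\tau>0$. As $N\to\infty$,*

$$
\nu_{N,\tau}\Rightarrow\nu_\tau,\qquad Z_{N,\tau}\to Z_\tau\in(0,\infty),\qquad \mu_{N,\tau}\Rightarrow\mu_\tau .
$$

The cost functionals are $J_N=\Psi_N+\frac12\mathcal E_N$ on $V_N$ and $J=\Psi+\frac12\mathcal E$ on $H^1$. Thus $\mu_{N,\tau}$ has Lebesgue density proportional to $e^{-\tau J_N}$.

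**Theorem 2 (coupled limit and matching).** *Assume (A) and (B).*

**(a)** *The functionals $J_N$ and $J$ have unique minimizers $u_N$ and $u_*$, and $u_N\to u_*$ in $L^2$.*

*Let $\pi_{N,\tau}$ be the law of $\sqrt\tau\,(f-u_N)$ under $\mu_{N,\tau}$, and let $\pi_\tau$ be the law of $\sqrt\tau\,(f-u_*)$ under $\mu_\tau$. Let $\gamma_N$ be the Gaussian measure on $V_N$ with density proportional to $\exp(-\frac12D^2J_N(u_N)[h,h])$. Finally, let*

$$
Q=\rho L+K^*bK,\qquad b(t)=\partial_p^2\Phi\big(Ku_*(t),g(t),t\big),
$$

*where $K^*$ is the adjoint of $K$ as an operator on $L^2$.*

**(b)** *One has $\gamma_N\Rightarrow\mathcal N(0,Q^{-1})$. For every sequence $\tau_N\to\infty$,*

$$
\pi_{N,\tau_N}\Rightarrow\mathcal N(0,Q^{-1}),\qquad
\mathrm{TV}(\pi_{N,\tau_N},\gamma_N)\to0,\qquad
\mu_{N,\tau_N}\Rightarrow\delta_{u_*}.
$$

**(c)** *As $\tau\to\infty$, one has $\pi_\tau\Rightarrow\mathcal N(0,Q^{-1})$ and $\mu_\tau\Rightarrow\delta_{u_*}$.*

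## 2. Earlier results and what is new

### Earlier results

The best results I know for this model, and their only previous proofs, are due to Alexander Katsevich [1]. Under his Assumptions 2.1 and 2.2 he proves:

- Theorem 1, which is his main Theorem 4.1 together with Lemmas 4.2 and 4.4;
- Theorem 2(a) and (c), in Lemma 5.2 and Section 6;
- the concentration statement in Theorem 2(b), provided $\tau_N/N\to\infty$ (Lemma 5.6);
- the fluctuation statements in Theorem 2(b), provided $N^2/\tau_N\to0$ and $(\log\tau_N)/N\to0$ (Section 5.4).

To identify the Gaussian limit in the coupled regime, he also needs Assumption 2.3: either $\sum_i w(t-i)=1$ almost everywhere, or $K^*:L^2\to C$ is compact.

There are related general results. Lasanen [2] and Sprungk [3] deduce convergence or stability of posteriors, taking the approximation of the prior as an input. Ellis and Rosen [4] prove small-noise limit theorems for Gaussian function-space integrals. Spokoiny [5] and Anya Katsevich and Spokoiny [6] bound the error of the Laplace approximation in terms of an effective dimension. Their bounds suggest that the growth conditions above are unnecessary. They use third-order information and compare the posterior with a finite-dimensional Gaussian, whose continuum limit must still be found. We use none of these results.

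### What is new

The main contribution is the simpler proof. The table shows what replaces each part of the argument in [1].

| Step | In [1] | Here |
|---|---|---|
| Priors | Weighted trace estimate with aliasing sums, tightness, convergence of covariances, Prokhorov's theorem (Appendix A) | One dominated series (Lemma 4) |
| Posteriors | Uniform convergence on compact sets and a splitting of the integrals using tightness (§§4.2–4.4) | Bounded convergence |
| Minimizers | Fourier estimates for the discrete $H^1$ norm (Appendix B) and compactness in BV | Lemma 4 again and weak compactness in $\ell^2$ |
| Concentration and fluctuations | Discrete Sobolev and third-derivative estimates (§3), a tail bound (Appendix C), an imported high-dimensional Laplace theorem (Theorem 5.5) | Taylor's formula and bounded convergence |
| Limit of $\gamma_N$ | Tightness again, then consistency and stability of the discrete Hessian (Appendix D) | A special case of the preceding row |
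| Matching | Large deviations and the Cameron–Martin theorem (§6) | A diagonal argument |

The conclusions are also stronger. There is no relation between $N$ and $\tau_N$. Assumption 2.3, the bound on $\partial_p^3\Phi$ and the boundedness of $K^*:L^2\to C$ are all dropped. Theorem 1 needs no convexity or differentiability.

### Sources of the ideas

Coupling discrete and continuum Gaussian fields through common series coefficients is used for graph Laplacians by García Trillos and Sanz-Alonso [7] and by Sanz-Alonso and Yang [8]. A related white-noise coupling for finite differences appears in [9]. Lemma 3 is essentially [1, Lemma 4.3], which we reprove. Lemma 5 is the usual extended continuous mapping argument.

The use of convexity to bound a recentred weight by 1 occurs in [1, §6.2], for the continuum posterior only. We apply it on the grid, where it replaces the whole high-dimensional Laplace analysis. Writing a Laplace approximation as a quadratic reweighting of the prior is standard; see [10].

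Besides elementary analysis and Slutsky's lemma, we use one textbook fact about Gaussian series. If the $\xi_j$ are independent standard normal variables and $\sum\|a_j\|^2<\infty$, then $\sum\xi_ja_j$ converges in mean square in $L^2$. The sum is a centred Gaussian with covariance $\sum\langle a_j,\cdot\rangle a_j$, and its mean squared norm is $\sum\|a_j\|^2$.

## 3. Proof of Theorem 1

For real functions on $L^2$, we say that $G_N\to G$ *continuously* if $G_N(f_N)\to G(f)$ whenever $f_N\to f$ in $L^2$. This property passes to subsequences, since missing terms $f_N$ can be set equal to $f$.

**Lemma 3.** *If $f_N\to f$ in $L^2$, then $K_Nf_N\to Kf$ uniformly. Moreover, $\Psi_N\to\Psi$ continuously.*

*Proof.* Let $v_N\to v$ in $C$, and let $\omega$ be the modulus of continuity of $v$. Since $\int w=1$,

$$
\|S_Nv_N-v\|_\infty\le\|w\|_{L^1}\|v_N-v\|_\infty+\int_{\mathbb R}|w(s)|\,\omega\Big(\frac{1+|s|}N\Big)\,ds\longrightarrow0
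\tag{2}
$$

by dominated convergence. Apply this to $v_N=g$ and to $v_N=Kf_N$. The arguments of $\Phi$ in $\Psi_N(f_N)$ then converge uniformly to those in $\Psi(f)$. They stay in a compact subset of $D$, on which $\Phi$ is uniformly continuous. ∎

The functions $e_k(t)=\cos2\pi kt+\sin2\pi kt$, $k\in\mathbb Z$, form the Hartley orthonormal basis of $L^2$. Let $\Lambda_N=\mathbb Z\cap(-N/2,N/2]$ and define

$$
\phi_k(t)=\frac{e_k(t)}{\sqrt{\rho\,(1+4\pi^2k^2)}},\qquad
\phi_{N,k}(t)=\frac{\mathbf 1_{\{k\in\Lambda_N\}}\;e_k([t]_N)}{\sqrt{\rho\,(1+4N^2\sin^2(\pi k/N))}} .
$$

Since $Le_k=(1+4\pi^2k^2)e_k$, the $\phi_k$ form an orthonormal basis of $H^1$ for the quadratic form $\mathcal E$.

**Lemma 4.** *The functions $\phi_{N,k}$, $k\in\Lambda_N$, form an orthonormal basis of $V_N$ for the quadratic form $\mathcal E_N$. Moreover,*

$$
d_N^2:=\sum_{k\in\mathbb Z}\|\phi_{N,k}-\phi_k\|^2\longrightarrow0 .
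$$

*Proof.* Average the identity $e_k(t)e_l(t)=\cos2\pi(k-l)t+\sin2\pi(k+l)t$ over the grid. This shows that the $N$ functions $e_k([\cdot]_N)$, $k\in\Lambda_N$, are orthonormal in $L^2$. Summation by parts gives $\mathcal E_N(f)=\rho\langle L_Nf,f\rangle$, where

$$
(L_Nf)_i=f_i+N^2(2f_i-f_{i+1}-f_{i-1}).
$$

Since $e_k(t+1/N)+e_k(t-1/N)=2\cos(2\pi k/N)\,e_k(t)$, these functions are eigenvectors of $L_N$, with eigenvalues $1+4N^2\sin^2(\pi k/N)$. This proves the first claim.

For fixed $k$, we have $\phi_{N,k}\to\phi_k$ uniformly. The inequality $|\sin x|\ge2|x|/\pi$ for $|x|\le\pi/2$ gives

$$
\|\phi_{N,k}-\phi_k\|^2\le\frac4{\rho\,(1+16k^2)}\qquad\text{for all }N,k .
$$

The right side is summable, so $d_N\to0$ by dominated convergence. ∎

Take independent standard normal variables $\xi_k$, $k\in\mathbb Z$, and set

$$
X_N=\sum_k\xi_k\phi_{N,k},\qquad X=\sum_k\xi_k\phi_k .
$$

By Lemma 4, $X_N$ has density proportional to $e^{-\mathcal E_N/2}$ on $V_N$. The law of $X$ is $\mathcal N(0,(\rho L)^{-1})$. Hence $\tau^{-1/2}X_N$ has law $\nu_{N,\tau}$, and $\tau^{-1/2}X$ has law $\nu_\tau$.

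**Lemma 5.** *If $G_N$ are uniformly bounded Borel functions on $L^2$ and $G_N\to G$ continuously, then $\mathbb E\,|G_N(X_N)-G(X)|\to0$.*

*Proof.* We have $\mathbb E\|X_N-X\|^2=d_N^2\to0$. So every subsequence has a further subsequence along which $X_N\to X$ almost surely. Along it, $G_N(X_N)\to G(X)$ almost surely, and bounded convergence applies. ∎

**Proof of Theorem 1.** Let $F$ be bounded and continuous on $L^2$, and put $\varepsilon=\tau^{-1/2}$. Lemma 5 with $G_N(f)=F(\varepsilon f)$ gives $\nu_{N,\tau}\Rightarrow\nu_\tau$.

By (A) and Lemma 3, Lemma 5 also applies to $G_N(f)=F(\varepsilon f)\,e^{-\tau\Psi_N(\varepsilon f)}$. Therefore

$$
\int F\,e^{-\tau\Psi_N}\,d\nu_{N,\tau}\longrightarrow\int F\,e^{-\tau\Psi}\,d\nu_\tau .
$$

The case $F=1$ gives $Z_{N,\tau}\to Z_\tau$. This limit lies in $(0,\infty)$ because $e^{-\tau\Psi}$ is positive and bounded. Dividing and using (1), we obtain $\int F\,d\mu_{N,\tau}\to\int F\,d\mu_\tau$. ∎

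## 4. Proof of Theorem 2

Write $|\cdot|$ for the norm of $\ell^2=\ell^2(\mathbb Z)$. Define $T_N,T:\ell^2\to L^2$ by

$$
T_Nz=\sum_kz_k\phi_{N,k},\qquad Tz=\sum_kz_k\phi_k .
$$

The operator $T$ is Hilbert–Schmidt, hence compact. It maps $\ell^2$ onto $H^1$, with $\mathcal E(Tz)=|z|^2$ and $TT^*=(\rho L)^{-1}$.

By Lemma 4, $T_N$ maps $\ell^2$ onto $V_N$, with $\mathcal E_N(T_Nz)=\sum_{k\in\Lambda_N}z_k^2$. By Cauchy–Schwarz, the operator norm of $T_N-T$ is at most $d_N$.

### 4.1. The minimizers: part (a)

The functional $J_N$ is continuous, coercive and strictly convex on the finite-dimensional space $V_N$. It therefore has a unique minimizer $u_N$. Write $u_N=T_Nz_N$, with $z_N\in\ell^2$ supported in $\Lambda_N$. Minimality gives

$$
\Psi_N(T_Nz_N)+\tfrac12|z_N|^2\le\Psi_N(T_Ny)+\tfrac12|y|^2\qquad\text{for all }y\in\ell^2 .
\tag{3}
$$

Take $y=0$. Since $\Psi_N(0)$ converges and the $\Psi_N$ have a common lower bound, the sequence $z_N$ is bounded.

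Every subsequence thus has a further subsequence along which $z_N$ converges weakly to some $z$. Along it,

$$
u_N=Tz_N+(T_N-T)z_N\longrightarrow Tz\quad\text{in }L^2,
$$

because $T$ is compact. Pass to the limit in (3), using Lemma 3 and $|z|\le\liminf|z_N|$. We get $J(Tz)\le J(Ty)$ for all $y$, so $Tz$ minimizes $J$ on $H^1$.

Since $J$ is strictly convex, its minimizer $u_*$ is unique. Hence the whole sequence $u_N$ converges to $u_*$. ∎

Differentiating $J(u_*+sh)$ at $s=0$ gives the Euler–Lagrange equation recorded in [1, Lemma 5.2]. We do not need it.

### 4.2. The coupled limit: part (b)

**Step 1: an exact formula.** For $\varepsilon\ge0$ and $h\in L^2$, put

$$
R_{N,\varepsilon}(h)=\int_0^1\!\!\int_{\mathbb T}(1-s)\,
\partial_p^2\Phi\big(K_Nu_N(t)+s\varepsilon K_Nh(t),\,g_N(t),\,[t]_N\big)\,\big(K_Nh(t)\big)^2\,dt\,ds .
$$

By (B), this is a continuous, nonnegative function of $h$. The gradient of $J_N$ vanishes at $u_N$. Taylor's formula with integral remainder therefore gives, for $h\in V_N$ and $\varepsilon=\tau^{-1/2}$,

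$$
\tau\big[J_N(u_N+\varepsilon h)-J_N(u_N)\big]=\tfrac12\mathcal E_N(h)+R_{N,\varepsilon}(h).
$$

Substitute $f=u_N+\varepsilon h$ in the density $e^{-\tau J_N(f)}$. Since $X_N$ has density proportional to $e^{-\mathcal E_N/2}$, every bounded Borel function $F$ satisfies

$$
\int F\,d\pi_{N,\tau}=\mathbb E\big[F(X_N)\,W_{N,\varepsilon}\big],\qquad
W_{N,\varepsilon}:=\frac{e^{-R_{N,\varepsilon}(X_N)}}{\mathbb E\,e^{-R_{N,\varepsilon}(X_N)}} .
\tag{4}
$$

For $\varepsilon=0$ the same expectation equals $\int F\,d\gamma_N$, because $\frac12\mathcal E_N(h)+R_{N,0}(h)=\frac12D^2J_N(u_N)[h,h]$.

**Step 2: passage to the limit.** Let $\varepsilon_N\ge0$ be any sequence tending to $0$, and let $h_N\to h$ in $L^2$. By part (a) and Lemma 3, $K_Nu_N\to Ku_*$ and $K_Nh_N\to Kh$ uniformly. Since $\partial_p^2\Phi$ is uniformly continuous on compact subsets of $D$,

$$
R_{N,\varepsilon_N}(h_N)\longrightarrow\frac12\int_{\mathbb T}b\,(Kh)^2\,dt=\frac12\langle Mh,h\rangle,\qquad M:=K^*bK .
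$$

Also $e^{-R_{N,\varepsilon_N}}\le1$. Thus Lemma 5 applies to $G_N=Fe^{-R_{N,\varepsilon_N}}$ for every bounded continuous $F$, including $F=1$. It follows that

$$
F(X_N)\,W_{N,\varepsilon_N}\longrightarrow F(X)\,W\quad\text{in }L^1(\mathbb P),\qquad
W:=\frac{e^{-\langle MX,X\rangle/2}}{\mathbb E\,e^{-\langle MX,X\rangle/2}} .
\tag{5}
$$

Let $\gamma$ be the law of $X$ under the probability measure $W\,d\mathbb P$. Use (4) and (5), first with $\varepsilon_N=\tau_N^{-1/2}$ and then with $\varepsilon_N=0$. This gives

$$
\pi_{N,\tau_N}\Rightarrow\gamma\qquad\text{and}\qquad\gamma_N\Rightarrow\gamma .
$$

Both sequences of weights converge to $W$ in $L^1(\mathbb P)$, so

$$
\mathrm{TV}(\pi_{N,\tau_N},\gamma_N)=\tfrac12\,\mathbb E\,\big|W_{N,\tau_N^{-1/2}}-W_{N,0}\big|\longrightarrow0 .
$$

Finally, $\mu_{N,\tau_N}$ is the law of $u_N+\tau_N^{-1/2}h$ with $h\sim\pi_{N,\tau_N}$. Part (a) and Slutsky's lemma give $\mu_{N,\tau_N}\Rightarrow\delta_{u_*}$.

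**Step 3: identification of $\gamma$.** The operator $B=T^*MT$ on $\ell^2$ is compact, self-adjoint and nonnegative. Choose an orthonormal basis $(v_j)_{j\ge1}$ of $\ell^2$ with $Bv_j=\beta_jv_j$.

For independent standard normal variables $\eta_j$, the series $Y=\sum_j\eta_jTv_j$ has covariance $TT^*$, and hence the same law as $X$. Moreover, $\langle MY,Y\rangle=\sum_j\beta_j\eta_j^2$. The weight $e^{-\langle MY,Y\rangle/2}$ therefore factorizes over $j$. After reweighting, the $\eta_j$ are independent centred normal variables with variances $(1+\beta_j)^{-1}$. Consequently

$$
\gamma=\mathcal N\big(0,\;T(I+B)^{-1}T^*\big).
$$

To identify this covariance, take $\psi\in L^2$, and put $z=(I+B)^{-1}T^*\psi$ and $f=Tz$. Then $z=T^*(\psi-Mf)$, so $f=(\rho L)^{-1}(\psi-Mf)$. That is, $f\in H^2$ and $Qf=\psi$. Since $Q\ge\rho I$ is injective, $T(I+B)^{-1}T^*=Q^{-1}$. ∎

### 4.3. Matching: part (c)

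For fixed $\tau$, Theorem 1, part (a) and Slutsky's lemma give $\pi_{N,\tau}\Rightarrow\pi_\tau$. Let $\sigma_j\to\infty$, and let $F$ be bounded and continuous. Choose $N_1<N_2<\cdots$ such that

$$
\Big|\int F\,d\pi_{N_j,\sigma_j}-\int F\,d\pi_{\sigma_j}\Big|\le\frac1j .
$$

Part (b) has no growth condition, so it applies to the sequence defined by $\tau_N=\sigma_j$ for $N_j\le N<N_{j+1}$. It gives $\int F\,d\pi_{N_j,\sigma_j}\to\int F\,d\gamma$, and hence $\int F\,d\pi_{\sigma_j}\to\int F\,d\gamma$.

Thus $\pi_\tau\Rightarrow\gamma=\mathcal N(0,Q^{-1})$ as $\tau\to\infty$. Since $\mu_\tau$ is the law of $u_*+\tau^{-1/2}h$ with $h\sim\pi_\tau$, we also get $\mu_\tau\Rightarrow\delta_{u_*}$. ∎
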